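\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}{\normalsize\scshape\center}{\thesection}{1em}{}
\titleformat{\subsection}{\normalsize\scshape\center}{\thesubsection}{1em}{}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\St}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\textbf{\normalsize STIELTJES SERIES AND DYSON--SCHWINGER EQUATIONS AT ALL COUPLINGS}}
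\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the divergent tubing expansions of a class of Dyson--Schwinger equations are Stieltjes series, and that they determine the non-perturbative solution at every coupling. The integral equations have exactly one positive solution. It is holomorphic in the cut coupling plane, it equals the Borel sum, and the Pad\'e approximants of the anomalous dimensions converge to their exact values from both sides. The class contains the Yukawa and $\phi^3$ models of Broadhurst and Kreimer, coupled systems of propagators and vertices, and equations with infinitely many kernels. The simplest case recovers the free infinite divisibility of the normal distribution.
\end{abstract}

\section{Introduction}

Dyson--Schwinger equations are integral equations for the Green functions of a quantum field theory. Their perturbative solutions are now well understood combinatorially. The equation
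\begin{equation}\label{eq dse}
G(x,L)=1+\sum_{k\ge1}x^kG(x,\partial_\rho)^{1+sk}(e^{L\rho}-1)F_k(\rho)\Big|_{\rho=0},
\end{equation}
with coupling $x$, logarithmic scale $L$ and Mellin transforms $F_k$, was solved for negative integers $s$ by chord diagram expansions \cite{MY,HY}. Balduf, Cantwell, Ebrahimi-Fard, Nabergall, Olson-Harris and Yeats \cite{tubings} solved it for all $s$, and for systems, by a sum over binary tubings of rooted trees. This was extended to several insertion places in \cite{OHY}.

These solutions are formal power series, and their coefficients typically grow factorially. The reason for writing down a Dyson--Schwinger equation, however, is to get beyond perturbation theory. One wants to know whether the integral equation has a solution at a given coupling, whether it is unique, and whether the series determines it. Broadhurst and Kreimer \cite{BK1,BK2} studied two models, and asked in particular whether resummation is limited to some range of couplings. They solved their Yukawa model in terms of the error function. For their six-dimensional $\phi^3$ model they found stable numerical resummations and a nonlinear equation of fourth order, but no non-perturbative solution.

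We answer these questions, at every coupling, for a class of equations and systems which we call \emph{positive} (Definition \ref{def positive}). It contains both of these models. Our main result, Theorem \ref{thm main}, says that each anomalous dimension of a positive system has a spectral representation in the coupling,
\begin{equation}\label{eq spectral}
\gamma(x)=\pm\int_0^\infty\frac{x}{1+tx}\,\dd\mu(t),\qquad \mu\ge0,
\end{equation}
where the moments of $\mu$ are, up to sign, the coefficients of the tubing expansion. The function \eqref{eq spectral} comes from the only positive solution of the integral equations. It is the Borel sum of the series and the limit of its Pad\'e approximants, which bound it from above and below. So finitely many loop orders give a rigorous enclosure of the exact answer, however strong the coupling.

The proof follows the renormalization group flow at complex coupling. If \eqref{eq spectral} holds, then the flow towards the infrared turns the running coupling towards the positive real axis. The phase that the coupling loses is a weighted sum of the phases that the Green functions gain. A positive Dyson--Schwinger equation averages along this flow, and the balance of phases shows that the average is again of the form \eqref{eq spectral}. No closed form or differential equation is needed for the propagators.

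The closest earlier result is due to Belinschi, Bo\.zejko, Lehner and Speicher \cite{BBLS}. They proved that the normal distribution is freely infinitely divisible. Equivalently, the numbers $1,1,4,27,248,\dots$ of connected chord diagrams form a Stieltjes moment sequence, which is \eqref{eq spectral} for the Yukawa model. Their proof uses a Riccati equation special to the normal law and its Askey--Wimp--Kerov deformations, and they asked whether a broader theory lies behind it. The strategy of summing a divergent series by proving a half-plane mapping property goes back to Loeffel, Martin, Simon and Wightman \cite{LMSW} for the anharmonic oscillator. Stieltjes properties in the coupling have recently been used for zero-dimensional $\phi^4$ theory \cite{Fiol} and studied in planar supersymmetric Yang--Mills theory \cite{Haensch}.

Other non-perturbative work on Dyson--Schwinger equations has a different scope. Transseries at weak coupling were developed in \cite{BD,BDM,BB,BDY}, for Mellin transforms which are reciprocals of polynomials. Resummation of the Wess--Zumino model on a disc in the coupling plane is studied in \cite{Clavier}, and global solutions of a first-order differential equation for the beta function in \cite{vBKUY}.

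Positivity is a real restriction. It excludes Mellin transforms with poles on both sides of the origin, as in the Wess--Zumino model, and we treat one insertion place only. We will see, however, that for one propagator with a positive kernel reaching both sides, the integral equation has no positive solution at any nonzero real coupling.

Section \ref{sec definitions} contains the set up and the main theorem, and Section \ref{sec special} discusses special cases. We prove the Stieltjes property in Section \ref{sec flow} and complete the proof of the theorem in Section \ref{sec solution}. Section \ref{sec limits} treats strong coupling and the sharpness of the hypotheses. We close in Section \ref{sec conclusion} with some questions.

\section{Definitions and notation}\label{sec definitions}

\subsection{Systems and their tubing expansions}

Let $I$ be a finite nonempty set and let $s_i\in\RR$ for $i\in I$. For $i\in I$ and $k\ge1$ we are given a Mellin transform $F_{i,k}$, and we write
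\[
A_{i,k}(\rho)=\rho F_{i,k}(\rho)=\sum_{n\ge0}c_{n,i,k}\,\rho^n .
\]
The operator $p(L)\mapsto p(\partial_\rho)(e^{L\rho}-1)F(\rho)|_{\rho=0}$ on polynomials equals $p\mapsto\int_0^LA(\partial_u)p(u)\,\dd u$, where $A=\rho F$. The systems of \cite[Section 4.2]{tubings} can therefore be written as
\begin{equation}\label{eq formal}
\partial_LG_i=\sum_{k\ge1}A_{i,k}(\partial_L)\big(G_i\,a^k\big),\qquad G_i(x,0)=1,\qquad a=x\prod_{j\in I}G_j^{s_j}.
\end{equation}
We call $a$ the \emph{running coupling}. For $|I|=1$ this is \eqref{eq dse}, and we then drop the index $i$.

The system \eqref{eq formal} has a unique solution $\tilde G_i\in\RR[L][[x]]$, the \emph{tubing expansion}. Its \emph{anomalous dimensions} are $\tilde\gamma_i(x)=[L^1]\tilde G_i$. The tilde distinguishes these formal series from the functions constructed later. For one equation with one kernel $A(\rho)=\sum c_n\rho^n$, the formula of \cite{tubings} is
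\[
\tilde\gamma(x)=\sum_{\mathsf t}x^{|\mathsf t|}\prod_{v\in\mathsf t}\binom{1+s}{\operatorname{od}(v)}\sum_{\tau}\prod_{v\in\mathsf t}c_{b(v,\tau)-1}.
\]
Here $\mathsf t$ runs over plane rooted trees, $\operatorname{od}(v)$ counts the children of $v$, $\tau$ runs over binary tubings of $\mathsf t$, and $b(v,\tau)$ counts the tubes with root $v$. Our proofs use only that the tubing expansion is the unique formal solution.

\subsection{Stieltjes series}

Let $\Omega=\CC\setminus(-\infty,0]$ be the cut plane, and put
\[
f_t(x)=\frac{x}{1+tx},\qquad t\ge0.
\]

\begin{definition}
The class $\St$ consists of the functions $f(x)=\int f_t(x)\,\dd\mu(t)$ on $\Omega$, where $\mu$ is a positive measure on $[0,\infty)$ whose moments $\mu_n=\int t^n\dd\mu$ are all finite. The series $\sum_{n\ge0}(-1)^n\mu_nx^{n+1}$ is then called a \emph{Stieltjes series}. It is \emph{Gevrey} if $\mu_n\le K^{n+1}n!$ for some $K$ and all $n$.
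\end{definition}

A function $f\in\St$ is smooth on $[0,\infty)$, with the above Taylor series at $0$, and it is Lipschitz there. If $f\neq0$ and $\im x>0$, then
\begin{equation}\label{eq arg}
0<\arg f(x)\le\arg x,
\end{equation}
since this holds for each $f_t$. For $\varphi=\arg x\in(-\pi,\pi)$ we have $|1+tx|\ge\cos(\varphi/2)$. Hence, for $N\ge0$,
\begin{equation}\label{eq remainder}
\Big|f(x)-\sum_{n<N}(-1)^n\mu_nx^{n+1}\Big|=\Big|x^{N+1}\!\int\frac{t^N\dd\mu(t)}{1+tx}\Big|\le\frac{\mu_N|x|^{N+1}}{\cos(\varphi/2)} .
\end{equation}

\begin{lemma}\label{lem criterion}
Let $f$ be holomorphic on $\Omega$. Suppose that $f\ge0$ on $(0,\infty)$, that $f(x)=O(x)$ as $x\to0^+$, and that $\im f(x)\ge0$ for $\im x>0$. Then $f=\int f_t\,\dd\mu$ for a positive measure $\mu$ of mass $\lim_{x\to0^+}f(x)/x$. If $f$ also has an asymptotic expansion in powers of $x$ as $x\to0^+$, then $f\in\St$.
\end{lemma}

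\begin{proof}
By the representation theorem for complete Bernstein functions \cite[Theorem 6.2]{SSV}, such a function has the form $f(0^+)+bx+\int_{(0,\infty)}\frac{x}{x+\tau}\,\dd\sigma(\tau)$ with $b\ge0$ and $\sigma\ge0$. Here $f(0^+)=0$. Substituting $t=1/\tau$, and regarding $b$ as an atom at $t=0$, gives $\mu$. If $\mu_0,\dots,\mu_{N-1}$ are finite, then the equality in \eqref{eq remainder} holds, and its integral increases to $\mu_N$ as $x\to0^+$. The remaining claims follow by induction on $N$.
\end{proof}

We use three further classical facts.

\begin{enumerate}
\item[(S1)] A real sequence is the moment sequence of a positive measure on $[0,\infty)$ if and only if the Hankel matrices $(\mu_{j+k})$ and $(\mu_{j+k+1})$ are positive semidefinite \cite{Simon}. Thus a coefficientwise limit of Stieltjes series is a Stieltjes series.

\item[(S2)] A nonzero Stieltjes series has a possibly terminating continued fraction
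\[
\cfrac{q_0x}{1+\cfrac{q_1x}{1+\cfrac{q_2x}{1+\cdots}}}\,,\qquad q_n>0 .
\]
Its $N$th convergent $f^{[N]}$ lies in $\St$ and has the same moments $\mu_0,\dots,\mu_{N-1}$. It is the Pad\'e approximant $[n/n]$ if $N=2n$ and $[n+1/n]$ if $N=2n+1$. A Gevrey Stieltjes series satisfies Carleman's condition $\sum\mu_n^{-1/2n}=\infty$. It is then the Taylor series of exactly one $f\in\St$. The convergents tend to $f$ locally uniformly on $\Omega$, and on $(0,\infty)$ the even ones increase and the odd ones decrease. See \cite[Chapter 5]{BGM} and \cite{Simon}.

\item[(S3)] Consider holomorphic functions on a sector at $0$ of opening greater than $\pi$ which have a Gevrey-1 asymptotic expansion on all closed subsectors. They form a differential algebra, and passing to the expansion is an injective homomorphism (Watson's lemma; see \cite[Chapter 4]{Balser}). By \eqref{eq remainder}, this algebra contains every $f\in\St$ whose series is Gevrey.
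\end{enumerate}

\subsection{Positive systems}

\begin{definition}\label{def positive}
Equation $i$ of \eqref{eq formal} is of \emph{propagator type} if $s_i\le-1$ and
\[
A_{i,k}(\rho)=-\int(-t)^{k-1}e^{-u\rho}\,\dd\kappa_i(t,u)\qquad(k\ge1)
\]
for a nonzero positive measure $\kappa_i$ on $[0,\infty)^2$ such that $\int e^{\eta(t+u)}\dd\kappa_i<\infty$ for some $\eta>0$. It is of \emph{vertex type} if $s_i>0$, $A_{i,k}=0$ for $k\ge2$, and
\begin{equation}\label{eq rational}
A_{i,1}(\rho)=\frac{c}{(1+\rho/\rho_1)\cdots(1+\rho/\rho_r)}
\end{equation}
for some $r\ge0$ and $c,\rho_1,\dots,\rho_r>0$, which may depend on $i$. A system is \emph{positive} if each of its equations is of one of these two types.
\end{definition}

An equation with a single kernel corresponds to a measure carried by $t=0$. The condition for propagator type is then that $-\rho F(\rho)$ is a Laplace transform of a positive measure on $[0,\infty)$ and is analytic at $0$. For an equation of vertex type, let $\kappa_i$ be the measure on $\{t=0\}$ which is $c$ times the convolution of the measures $\rho_je^{-\rho_ju}\dd u$. Put
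\[
\eps_i=\operatorname{sign}s_i,\qquad m_i=|s_i| .
\]
Then for both types
\begin{equation}\label{eq coefficients}
c_{n,i,k}=\frac{\eps_i}{n!}\int(-t)^{k-1}(-u)^n\,\dd\kappa_i(t,u).
\end{equation}

Since $e^{-u\partial_L}$ is a shift, \eqref{eq formal} is the expansion in $x$ of the \emph{integral equations}
\begin{equation}\label{eq integral}
\partial_LG_i(L)=\eps_i\int G_i(L-u)\,f_t\big(a(L-u)\big)\,\dd\kappa_i(t,u),\qquad G_i(0)=1,
\end{equation}
where $a(L)=x\prod_jG_j(L)^{s_j}$. A \emph{positive solution} at coupling $x>0$ is a family of $C^1$ functions $G_i\colon(-\infty,0]\to(0,\infty)$ satisfying \eqref{eq integral}. This is the non-perturbative problem as posed in \cite{BK2}: the Green functions must be well defined at all momenta below the renormalization point. We impose no growth condition and no asymptotic expansion.

\begin{theorem}\label{thm main}
Consider a positive system.
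\begin{enumerate}
\item Each series $\eps_i\tilde\gamma_i$ is a Gevrey Stieltjes series. If $|s_i|\ge1$, then so is $\eps_i(1-\tilde G_i(x,L))$ for every $L\le0$.

\item For every $x>0$, the integral equations \eqref{eq integral} have exactly one positive solution $G_i(x,L)$. For each $L\le 0$ it extends holomorphically to $x\in\Omega$, and it has the tubing expansion as its asymptotic series at $x=0^+$. The functions $\eps_i\gamma_i(x)$, where $\gamma_i(x)=\partial_LG_i(x,0)$, and $\eps_i(1-G_i(x,L))$ for $|s_i|\ge1$, are the members of $\St$ belonging to the series in part 1.

\item Let $f$ be one of the functions in part 2, with moments $\mu_n\le K^{n+1}n!$. Then $f(x)$ is the Borel sum of its series for every $x>0$. The Pad\'e approximants $f^{[N]}$ converge to $f$ locally uniformly on $\Omega$. For all $x>0$ and $n\ge1$,
\begin{equation}\label{eq enclosure}
\begin{gathered}
f^{[2n+2]}(x)\le f(x)\le f^{[2n+1]}(x),\\
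f^{[2n+1]}(x)-f^{[2n+2]}(x)\le 8Kx\Big(1+\frac1{\sqrt{2Knx}}\Big)^{-2n}.
\end{gathered}
\end{equation}
\end{enumerate}
\end{theorem}

The approximant $f^{[N]}$ uses $N$ loop orders. At any fixed coupling, \eqref{eq enclosure} thus gives $d$ certified digits from $O(d^2)$ loops. The proof of Theorem \ref{thm main} is completed in Section \ref{sec summation}.

\subsection{Algebraic set up}

We need a fixed point equation for the anomalous dimensions. It expresses the renormalization group equation and is known \cite{BK2,OHY}; we include the short proof. For $\gamma=(\gamma_i)\in(x\RR[[x]])^I$ define
\begin{equation}\label{eq Phi}
B=\sum_js_j\gamma_j,\qquad D_i=\gamma_i+Bx\partial_x,\qquad \Phi_i(\gamma)=\sum_{k\ge1}A_{i,k}(D_i)\,x^k .
\end{equation}
The operator $D_i$ raises the order in $x$. If $\gamma\equiv\gamma'\pmod{x^n}$ then $\Phi(\gamma)\equiv\Phi(\gamma')\pmod{x^{n+1}}$. We say that $\Phi$ is an \emph{$x$-adic contraction}. Such a map has a unique fixed point, which is the coefficientwise limit of every sequence of iterates.

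\begin{lemma}\label{lem formal}
The fixed point of $\Phi$ is $\tilde\gamma$. With $D_i$ formed from $\tilde\gamma$, we have $\tilde G_i=e^{LD_i}1$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the fixed point, and put $G_i=e^{LD_i}1$ and $a=e^{LBx\partial_x}x$. The Leibniz rule gives $e^{LD_i}h=G_i\,h(a)$ for every series $h$. Hence $\partial_LG_i=G_i\gamma_i(a)$ and $\partial_La=aB(a)$, so $a=x\prod_jG_j^{s_j}$. Moreover,
\[
\sum_kA_{i,k}(\partial_L)(G_ia^k)=\sum_kA_{i,k}(\partial_L)e^{LD_i}x^k=e^{LD_i}\Phi_i(\gamma)=e^{LD_i}\gamma_i=\partial_LG_i .
\]
So $G$ solves \eqref{eq formal}. By uniqueness $G=\tilde G$, and $\gamma_i=[L^1]G_i=\tilde\gamma_i$.
\end{proof}

The next estimate is of the kind proved in \cite{KY}.

\begin{lemma}\label{lem gevrey}
For a positive system, the coefficients of $x^n$ in $\tilde\gamma_i$, and in $\tilde G_i(x,L)$ for fixed real $L$, are $O(R^nn!)$ for some $R$.
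\end{lemma}

\begin{proof}
By \eqref{eq coefficients} and the exponential moment, there is $C\ge1$ with $|c_{n,i,k}|\le(k-1)!\,C^{n+k}$. Let $P=\sum_k(k-1)!\,C^kx^k$ and $S=1+\sum_jm_j$. Define $\Gamma\in x\RR[[x]]$ by
\[
\Gamma=P+CE\Gamma,\qquad E=S\,\Gamma x\partial_x ,
\]
so that $\Gamma=\sum_nC^nE^nP$ has nonnegative coefficients. Write $h\ll h'$ if each coefficient of $h$ is bounded in absolute value by that of $h'$. If all $\gamma_j\ll\Gamma$, and $h\ll h'$ have no constant terms, then $D_ih\ll Eh'$. So $\Phi_i(\gamma)\ll\Gamma$, and iterating from $\gamma=0$ gives $\tilde\gamma_i\ll\Gamma$. Also $E\Gamma\ll\Gamma$, and therefore
\[
\tilde G_i-1=\sum_{n\ge1}\frac{L^n}{n!}D_i^{n-1}\tilde\gamma_i\ll e^{|L|}\,\Gamma .
\]
Finally, $\Gamma_n=(n-1)!\,C^n+\frac12CSn\sum_{j=1}^{n-1}\Gamma_j\Gamma_{n-j}$. Since $\sum_{j=1}^{n-1}j!\,(n-j)!\le4(n-1)!$, induction gives $\Gamma_n\le2CR^{n-1}n!$ with $R=8C^2S$.
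\end{proof}

\section{Special cases}\label{sec special}

Before giving the proof, we show what the theorem says for some equations from the literature.

\begin{example}[Yukawa model]\label{ex yukawa}
In the normalization of \cite{tubings}, $s=-2$ and $F(\rho)=-1/(\rho(1+\rho))$. This is of propagator type with $\dd\kappa=e^{-u}\dd u$, and
\[
-\tilde\gamma=x-x^2+4x^3-27x^4+248x^5-\cdots .
\]
The coefficients count tubed plane trees, or connected chord diagrams. Part 1 of Theorem \ref{thm main} gives a new proof of the result of \cite{BBLS} on the normal law.
\end{example}

\begin{example}[$\phi^3$ model]\label{ex phi3}
After angular integration, the six-dimensional equation of \cite{BK2} reads
\[
\partial_LG(L)=-\frac x2\int_0^\infty\frac{(1-e^{-u})^2e^{-u}}{G(L-u)}\,\dd u .
\]
This is of propagator type with $s=-2$ and $A(\rho)=-1/((1+\rho)(2+\rho)(3+\rho))$. Its series is
\[
-\tilde\gamma=\frac x6-11\frac{x^2}{6^3}+376\frac{x^3}{6^5}-20241\frac{x^4}{6^7}+\cdots .
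\]
So $1,11,376,20241,\dots$ is a Stieltjes moment sequence, and the model has a unique positive solution at every coupling. The four terms shown already prove $0.1360<-\gamma(1)<0.1406$. The thirty-loop numerical estimate in \cite{BK1} is $0.1373080$.
\end{example}

\begin{example}[Reciprocals of polynomials]
Let $\pm A$ be of the form \eqref{eq rational}; repeated poles are allowed. With the appropriate sign of $x$, the equation is positive for every $s\le-1$ and every $s>0$. Up to the signs of $x$ and $L$, the case $s=-2$ contains all the equations of Borinsky, Dunne and Yeats \cite{BDY}. Their counts of compatibly labelled tubings are therefore Stieltjes moment sequences.
\end{example}

\begin{example}[Infinitely many kernels]
Let $\nu\ne0$ be a positive measure on $[0,\infty)$ with an exponential moment. Taking $\dd\kappa=\dd\nu(t)\,e^{-u}\dd u$ gives $F_k(\rho)=(-1)^k\nu_{k-1}/(\rho(1+\rho))$. The choice $\nu_n=n!$ is allowed, so the kernels themselves may grow factorially. In this case the theorem says that the Stieltjes property passes from the series of primitive contributions to the full solution.
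\end{example}

\begin{example}[A system]
A fermion propagator, a meson propagator and a Yukawa vertex have exponents $(s_1,s_2,s_3)=(-2,-1,2)$. The resulting system is positive if its one-loop Mellin transforms are positive multiples of
\[
\frac{-1}{\rho(2+\rho)},\qquad\frac{-1}{\rho(1+\rho)(2+\rho)},\qquad\frac1{\rho(1+\rho)} .
\]
As for every positive system, the beta function $x\sum_js_j\gamma_j(x)$ is then $x$ times a function in $\St$.
\end{example}

\section{The renormalization group in the cut plane}\label{sec flow}

From now until the end of Section \ref{sec solution} we fix a positive system. In this section we prove that the series $\eps_i\tilde\gamma_i$ are Stieltjes series. The idea is to realize an $x$-adic contraction by operations on functions in $\St$.

\subsection{The flow}

Take any family $g=(g_i)\in\St^I$. Put $\gamma_i=\eps_ig_i$ and $B=\sum_js_j\gamma_j=\sum_jm_jg_j\in\St$. Define the flow towards the infrared, and the associated Green functions, by
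\begin{equation}\label{eq flow}
\begin{gathered}
\partial_u\alpha=-\alpha B(\alpha),\qquad\alpha(x,0)=x,\\
H_i(x,u)=\exp\Big(-\eps_i\int_0^ug_i(\alpha(x,v))\,\dd v\Big).
\end{gathered}
\end{equation}
Then $\alpha=x\prod_jH_j^{s_j}$, with the logarithms given by \eqref{eq flow}. The next lemma is in the spirit of the theory of holomorphic semigroups on a half-plane \cite{BP}.

\begin{lemma}\label{lem flow}
The flow exists in $\Omega$ for all $u\ge0$, and $\alpha$ and $H_i$ are holomorphic in $x\in\Omega$.
\begin{enumerate}
\item For $x>0$ we have $0<\alpha\le x$ and $0<H_i\alpha\le x$.
\item For $\im x>0$ we have $\im\alpha>0$. The numbers $\theta_j=\int_0^u\im g_j(\alpha(x,v))\,\dd v$ are nonnegative, and
\begin{equation}\label{eq balance}
\arg\alpha(x,u)+\sum_jm_j\theta_j=\arg x .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $x>0$ the solution is nonincreasing and cannot reach the stationary point $0$. Every factor $H_j^{s_j}$ is at most $1$, so $H_i\alpha\le xH_i^{1+s_i}$. This is at most $x$: for propagator type $H_i\ge1$ and $1+s_i\le0$, and for vertex type $H_i\le1$.

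Let $\im x>0$ and write $B=\int f_t\,\dd\nu$. The function $z=1/\alpha$ satisfies
\[
\partial_uz=\int\frac{z}{z+t}\,\dd\nu(t),\qquad\partial_u\im z=\im z\int\frac{t\,\dd\nu(t)}{|z+t|^2}.
\]
Hence $\im z\le\im(1/x)<0$ for as long as the solution exists. Then $\im\alpha>0$, so $\theta_j\ge0$, and the imaginary part of $\partial_u\log\alpha=-B(\alpha)$ integrates to \eqref{eq balance}. In particular $\arg\alpha\le\arg x$, which gives $|\partial_uz|\le\nu_0/\cos(\frac12\arg x)$. On bounded intervals $z$ thus stays in a compact subset of the lower half-plane, and the solution exists for all $u\ge0$. The case $\im x<0$ follows by conjugation. Solutions of a holomorphic differential equation depend holomorphically on the initial value.
\end{proof}

For $x>0$ we may now define
\begin{equation}\label{eq T}
(\TT g)_i(x)=\int H_i(x,u)\,f_t(\alpha(x,u))\,\dd\kappa_i(t,u).
\end{equation}
By Lemma \ref{lem flow} the integrand lies in $(0,x]$. The map $\TT$ is the analytic counterpart of $\Phi$.

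\begin{lemma}\label{lem expansion}
As $x\to0^+$, the function $\eps_i(\TT g)_i$ has the asymptotic expansion $\Phi_i(\gamma)$, and for fixed $u$ the function $H_i(x,u)$ has the asymptotic expansion $e^{-uD_i}1$. In these two series, $\gamma$ stands for its Taylor series at $0$.
\end{lemma}

\begin{proof}
Let $D_i=\gamma_i+Bx\partial_x$ act on smooth functions. By \eqref{eq flow},
\begin{equation}\label{eq transport}
\partial_u\big(H_i\,h(\alpha)\big)=-H_i\,(D_ih)(\alpha).
\end{equation}
Taylor's formula in $u$ therefore gives
\begin{equation}\label{eq taylor}
\Big|H_i\,h(\alpha)-\sum_{n<N}\frac{(-u)^n}{n!}D_i^nh(x)\Big|\le\frac{u^N}{N!}\sup_{0\le v\le u}H_i(x,v)\,\big|(D_i^Nh)(\alpha(x,v))\big| .
\end{equation}

For each $\ell$, the function $(y\partial_y)^\ell f_t(y)$ is $y$ times a polynomial in $1/(1+ty)$. So it is $O(y)$, uniformly in $y>0$ and $t\ge0$. By integration the same holds for $(y\partial_y)^\ell g_j$. Now $D_i^Nf_t$ is a linear combination of products of $N+1$ such factors, whence $|D_i^Nf_t(y)|\le C_Ny^{N+1}$. With $h=f_t$, part 1 of Lemma \ref{lem flow} bounds the right side of \eqref{eq taylor} by $C_Nu^Nx^{N+1}/N!$. Integrating against $\kappa_i$ gives
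\[
\eps_i(\TT g)_i=\sum_{n<N}D_i^np_n+O(x^{N+1}),\qquad p_n=\frac{\eps_i}{n!}\int(-u)^nf_t\,\dd\kappa_i(t,u).
\]
The same uniform bounds justify taking $D_i^n$ out of the integral. Up to sign, $p_n$ lies in $\St$, and by \eqref{eq coefficients} its Taylor series is $\sum_kc_{n,i,k}x^k$. This proves the first claim.

For the second claim take $h=1$. Then $D_i^N1=O(y^N)$, and $H_i(x,v)\le e^{Cxv}$ because $g_i(y)\le Cy$. So the right side of \eqref{eq taylor} is $O(x^N)$.
\end{proof}

\subsection{Propagators}

The following lemma is the central step.

\begin{lemma}\label{lem propagator}
If equation $i$ is of propagator type and $g\in\St^I$, then $(\TT g)_i\in\St$.
\end{lemma}

\begin{proof}
Fix $t,u\ge0$. The integrand $W(x)=H_i(x,u)f_t(\alpha(x,u))$ is holomorphic on $\Omega$, and $0<W(x)\le x$ for $x>0$. Let $\im x>0$. Since $\eps_i=-1$, the factor $H_i$ has argument $\theta_i\ge0$. The other factor has argument in $(0,\arg\alpha]$ by \eqref{eq arg}. As $m_i\ge1$, equation \eqref{eq balance} yields
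\[
0<\theta_i+\arg f_t(\alpha)\le m_i\theta_i+\arg\alpha\le\arg x<\pi .
\]
Thus $\im W(x)>0$. By Lemma \ref{lem criterion}, $W$ is represented by a measure of mass at most $1$. So $|W(x)|\le|x|/\cos(\frac12\arg x)$ on $\Omega$, uniformly in $t$ and $u$.

The integral \eqref{eq T} therefore defines a holomorphic function on $\Omega$. It is positive on $(0,\infty)$ and maps the upper half-plane into itself. It has an asymptotic expansion without constant term by Lemma \ref{lem expansion}. Lemma \ref{lem criterion} now gives $(\TT g)_i\in\St$.
\end{proof}

\subsection{Vertices}

For a vertex the phase of $H_i$ has the opposite sign, and the argument above fails. We use instead a triangular system of first-order equations, like those in \cite{Bellon,BDY}, and show that a discretization of it keeps the phases of the unknowns in order.

\begin{lemma}\label{lem vertex}
Let $A$ be of the form \eqref{eq rational}, and let $B$ be a Stieltjes series. Then the unique solution $h\in x\RR[[x]]$ of $h=A(h+Bx\partial_x)\,x$ is a Stieltjes series.
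\end{lemma}

\begin{proof}
The right side is an $x$-adic contraction in $h$, which gives existence and uniqueness. For $r=0$ we have $h=cx$. For $r\ge1$ the equation is equivalent to the system
\begin{equation}\label{eq chain}
\rho_j(h_{j+1}-h_j)=h_1h_j+Bx\partial_xh_j\quad(1\le j\le r),\qquad h_{r+1}=cx,
\end{equation}
with $h=h_1$.

Choose a function in $\St$ with Taylor series $B$, and call it $B$ too. Fix $0<\delta<1/\max_j\rho_j$ and put $\xi(x)=x/(1+\delta B(x))$. For $\im x>0$, \eqref{eq arg} gives $0\le\arg(1+\delta B)<\arg x$. So $\xi$ is holomorphic on $\Omega$ and preserves both the upper half-plane and the positive axis.

Call a tuple $(h_1,\dots,h_r)$ of nonzero functions in $\St$ \emph{ordered} if $\arg h_1\le\dots\le\arg h_r$ throughout the upper half-plane. With $h_{r+1}=cx$, we then also have $\arg h_r\le\arg h_{r+1}$ by \eqref{eq arg}. Define
\begin{equation}\label{eq step}
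h_j^+(x)=\frac{(1-\delta\rho_j)\,h_j(\xi)+\delta\rho_j\,h_{j+1}(\xi)}{1+\delta h_1(\xi)}\qquad(1\le j\le r).
\end{equation}
For $\im x>0$, the numerator has argument between $\arg h_j(\xi)$ and $\arg h_{j+1}(\xi)$. The common denominator has argument in $(0,\arg h_1(\xi))$. Hence
\[
0<\arg h_1^+\le\dots\le\arg h_r^+<\pi .
\]
Each $h_j^+$ is holomorphic on $\Omega$, positive on $(0,\infty)$, smooth on $[0,\infty)$ and zero at $0$. By Lemma \ref{lem criterion}, the new tuple is again an ordered tuple in $\St$.

Iterate \eqref{eq step}, starting from $h_1=\dots=h_r=cx$. On Taylor coefficients it acts by
\[
[x^n]h_j^+=(1-\delta\rho_j)[x^n]h_j+\delta\rho_j[x^n]h_{j+1}+Q_{n,j},
\]
where $Q_{n,j}$ is a polynomial in the coefficients of order less than $n$. Since $0<1-\delta\rho_j<1$, all coefficients converge, by induction upwards on $n$ and downwards on $j$. By (S1) the limits are Stieltjes series $h_j^\delta$. They are fixed by \eqref{eq step}, which means that
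\begin{equation}\label{eq discrete}
\rho_j\,(h^\delta_{j+1}-h^\delta_j)(\xi)=h^\delta_1(\xi)\,h^\delta_j(x)+\frac{h^\delta_j(x)-h^\delta_j(\xi)}\delta .
\end{equation}

The series $(x^k-\xi^k)/\delta$ has order at least $k+1$. Its coefficients are polynomials in $\delta$, and at $\delta=0$ it equals $Bx\partial_xx^k$. So \eqref{eq discrete} expresses $[x^n](h^\delta_{j+1}-h^\delta_j)$ as a polynomial in $\delta$ and in the coefficients of lower order. It follows that all coefficients of $h^\delta_j$ are polynomials in $\delta$, and that their values at $\delta=0$ solve \eqref{eq chain}. Letting $\delta\to0$ and using (S1) again finishes the proof.
\end{proof}

\begin{proposition}\label{prop stieltjes}
Each $\eps_i\tilde\gamma_i$ is a Gevrey Stieltjes series.
\end{proposition}

\begin{proof}
Define a map $\Psi$ on $(x\RR[[x]])^I$ as follows. For propagator type let $\Psi_i=\Phi_i$. For vertex type let $\Psi_i(\gamma)$ be the solution $h$ of $h=A_{i,1}(h+Bx\partial_x)x$, where $B=\sum_js_j\gamma_j$. Then $\Psi$ is an $x$-adic contraction, and $\tilde\gamma$ is its fixed point by Lemma \ref{lem formal}.

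Suppose that all $\eps_j\gamma_j$ are Stieltjes series, and choose functions $g_j\in\St$ with these Taylor series. Then $\eps_i\Psi_i(\gamma)$ is a Stieltjes series. This follows from Lemmas \ref{lem expansion} and \ref{lem propagator} for propagator type, and from Lemma \ref{lem vertex} for vertex type. Iterating from $\gamma=0$ and using (S1), we find that each $\eps_i\tilde\gamma_i$ is a Stieltjes series. It is Gevrey by Lemma \ref{lem gevrey}.
\end{proof}

\section{The non-perturbative solution}\label{sec solution}

By Proposition \ref{prop stieltjes} and (S2), there is a unique $g_i\in\St$ with Taylor series $\eps_i\tilde\gamma_i$. From now on $\alpha$, $H_i$ and $D_i$ are formed from this family. We put
\begin{equation}\label{eq solution}
G_i(x,L)=H_i(x,-L),\qquad a(x,L)=\alpha(x,-L)\qquad(L\le0).
\end{equation}

\subsection{Existence}

\begin{lemma}\label{lem existence}
For every $x>0$, \eqref{eq solution} is a positive solution of \eqref{eq integral}. Moreover $g=\TT g$.
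\end{lemma}

\begin{proof}
Let $y=a(x,L)$. The flow property gives $a(x,L-u)=\alpha(y,u)$ and $G_i(x,L-u)=G_i(x,L)H_i(y,u)$. Also $\partial_LG_i=\eps_ig_i(y)G_i$. So equation $i$ of \eqref{eq integral} at $(x,L)$ is equivalent to $g_i(y)=(\TT g)_i(y)$.

For propagator type, $(\TT g)_i$ lies in $\St$ by Lemma \ref{lem propagator}. By Lemmas \ref{lem expansion} and \ref{lem formal} it has the same Taylor series as $g_i$. The two are equal by the uniqueness in (S2).

For vertex type, Lemma \ref{lem formal} gives the identity $\prod_j(1+D_i/\rho_j)\,g_i=cx$ for Taylor series. By (S3) and analytic continuation it holds for the functions on $\Omega$. By \eqref{eq transport} it becomes
\[
\prod_{j=1}^r(1+\partial_L/\rho_j)\,\partial_LG_i=c\,aG_i .
\]
All derivatives $\partial_L^nG_i=G_i\,(D_i^n1)(a)$ are bounded on $L\le0$, since $G_i\le1$ and $0<a\le x$. For bounded continuous $w$, the only solution of $(1+\partial_L/\rho_j)v=w$ which is bounded on $L\le0$ is $v(L)=\int_0^\infty\rho_je^{-\rho_ju}w(L-u)\,\dd u$. Applying this $r$ times gives \eqref{eq integral}.
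\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem uniqueness}
For every $x>0$, there is no other positive solution of \eqref{eq integral}.
\end{lemma}

\begin{proof}
Let $\bar G$ be a positive solution, with running coupling $\bar a$. By \eqref{eq integral}, $\eps_i\partial_L\bar G_i>0$. So each factor $\bar G_j^{s_j}$ is strictly increasing and at most $1$. We claim that $\bar a(L)\to0$ as $L\to-\infty$. Otherwise every $\bar G_j$ would stay in a compact subinterval of $(0,\infty)$. Then \eqref{eq integral} would bound $|\partial_L\bar G_i|$ below by a positive constant, which is impossible for a bounded monotone function on a half-line. Thus $\bar a$ is an increasing bijection from $(-\infty,0]$ to $(0,x]$. The same applies to $a(x,\cdot)$.

For $y=\bar a(L)$ define
\[
\bar g_i(y)=\eps_i\partial_L\log\bar G_i(L),\qquad\bar H_i(y,u)=\frac{\bar G_i(L-u)}{\bar G_i(L)},\qquad\bar\alpha(y,u)=\bar a(L-u).
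\]
These functions satisfy \eqref{eq flow}, the bounds in part 1 of Lemma \ref{lem flow}, and $\bar g_i(y)=\int\bar H_i\,f_t(\bar\alpha)\,\dd\kappa_i$. In particular $\bar g_i(y)=O(y)$, so
\[
N(y)=\max_i\sup_{0<w\le y}\frac{|g_i(w)-\bar g_i(w)|}{w}
\]
is finite. Below, $C$ denotes constants which depend only on the system.

\emph{Weak coupling.} Fix $y\le x$ and let $\Delta(u)=\sum_j|\log H_j(y,u)-\log\bar H_j(y,u)|$. Then $|\log\alpha-\log\bar\alpha|\le C\Delta$, and so $|\alpha-\bar\alpha|\le Cy\Delta$. Since $g_j$ is Lipschitz,
\[
|g_j(\alpha)-\bar g_j(\bar\alpha)|\le Cy\Delta+yN(y).
\]
Thus $\Delta(u)\le Cy\int_0^u(\Delta(v)+N(y))\,\dd v$, and Gronwall's inequality gives
\[
\Delta(u)\le CN(y)\,yu\,e^{Cyu}.
\]
The function $w\mapsto\log f_t(e^w)$ is $1$-Lipschitz. The integrands $H_if_t(\alpha)$ and $\bar H_if_t(\bar\alpha)$ therefore have logarithms which differ by at most $C\Delta$. Both lie in $(0,y]$, so they differ by at most $Cy\Delta$. Using $g=\TT g$ we get
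\[
|g_i(y)-\bar g_i(y)|\le Cy^2N(y)\int ue^{Cyu}\,\dd\kappa_i .
\]
The integral is bounded for small $y$, by the exponential moment. As $N$ is nondecreasing, we obtain $N(y)\le CyN(y)$ for small $y$. Hence $N(y_0)=0$ for some $y_0\in(0,x]$, and $H_i(y_0,\cdot)=\bar H_i(y_0,\cdot)$.

\emph{Continuation.} Choose $L_0,\bar L_0\le0$ with $a(x,L_0)=\bar a(\bar L_0)=y_0$, and put
\[
U_i(L)=\log\frac{G_i(x,L_0+L)}{G_i(x,L_0)},\qquad\bar U_i(L)=\log\frac{\bar G_i(\bar L_0+L)}{\bar G_i(\bar L_0)} .
\]
We have just shown that $U=\bar U$ for $L\le0$. For $0\le L\le L_1=\min(-L_0,-\bar L_0)$, both satisfy
\[
\partial_LU_i(L)=\eps_i\int e^{U_i(L-u)-U_i(L)}f_t\Big(y_0e^{\sum_js_jU_j(L-u)}\Big)\dd\kappa_i(t,u),
\]
with integrands in $(0,x]$. Comparing logarithms of the integrands as before gives
\[
|\partial_LU_i(L)-\partial_L\bar U_i(L)|\le Cx\max_j\sup_{v\le L}|U_j(v)-\bar U_j(v)| .
\]
By Gronwall's inequality, $U=\bar U$ up to $L_1$. There one of the two running couplings equals $x$, hence so does the other. Strict monotonicity forces $L_0=\bar L_0$. So $\bar G_i/G_i$ is constant, and it equals $1$ at $L=0$.
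\end{proof}

\subsection{Summation}\label{sec summation}

\begin{proof}[Proof of Theorem \ref{thm main}]
Existence and uniqueness are Lemmas \ref{lem existence} and \ref{lem uniqueness}. The solution is holomorphic in $x\in\Omega$ by Lemma \ref{lem flow}, and it has the asymptotic series $\tilde G_i$ by Lemmas \ref{lem expansion} and \ref{lem formal}. The claims in parts 1 and 2 about $\gamma_i=\eps_ig_i$ follow from Proposition \ref{prop stieltjes}.

Suppose $m_i\ge1$ and let $f(x)=\eps_i(1-G_i(x,L))$ for a fixed $L\le0$. Then $f\ge0$ on $(0,\infty)$. For $\im x>0$ we have $\im f=|G_i|\sin\theta_i$, and $0\le\theta_i<\pi$ by \eqref{eq balance}. So $f\in\St$ by Lemma \ref{lem criterion}, and its series is Gevrey by Lemma \ref{lem gevrey}. This proves parts 1 and 2.

For part 3, let $f=\int f_t\,\dd\mu$. The Borel transform of its series is
\[
\sum_{n\ge0}\frac{(-1)^n\mu_n}{n!}\zeta^n=\int e^{-t\zeta}\,\dd\mu(t).
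\]
This converges near $0$ and continues to a bounded holomorphic function on $\operatorname{Re}\zeta>0$. Since $\int_0^\infty e^{-\zeta/x}e^{-t\zeta}\dd\zeta=f_t(x)$, the Borel sum is $f(x)$. The convergence of the Pad\'e approximants and the first line of \eqref{eq enclosure} follow from (S2).

It remains to bound the width of the enclosure. Let $\mu'$ and $\mu''$ be the measures of $f^{[2n+1]}$ and $f^{[2n+2]}$. Both have the moments $\mu_0,\dots,\mu_{2n}$. If $p$ is a real polynomial of degree $n$ with $p(-1/x)=1$, then $f_t(x)(1-p(t)^2)$ is a polynomial in $t$ of degree $2n-1$. Hence
\[
f^{[2n+1]}(x)-f^{[2n+2]}(x)=\int f_t(x)\,p(t)^2\,\dd(\mu'-\mu'')\le x\int p^2\,\dd\mu'=x\int p^2\,\dd\mu .
\]
Take $p(t)=T_n(1-2t/M)/T_n(1+2/(xM))$, where $T_n$ is the Chebyshev polynomial and $M=8Kn$. For $t\ge0$ we have $T_n(1-2t/M)^2\le1+(4t/M)^{2n}$. The integral of this against $\mu$ is at most $K+K(8Kn/M)^{2n}=2K$. Finally, $T_n(1+y)\ge\frac12(1+\sqrt{2y})^n$ for $y\ge0$. With $y=2/(xM)$ this gives \eqref{eq enclosure}.
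\end{proof}

\section{Strong coupling and the limits of positivity}\label{sec limits}

In this section we consider one equation with one kernel, so that $\kappa$ is a measure in the variable $u$ alone.

\subsection{Strong coupling}

\begin{proposition}\label{prop strong}
Consider an equation of propagator type with $s=-m<-1$.
\begin{enumerate}
\item For every $x>0$, the solution continues to $0<L<L_*(x)$ and tends to zero at the finite Landau scale
\[
L_*(x)=\int_x^\infty\frac{\dd y}{my\,|\gamma(y)|}.
\]
\item The ratio $|\gamma(x)|/x^{1/m}$ increases to a limit $C\in(0,\infty]$ as $x\to\infty$. This limit is finite if and only if $J=\int u^{1-m}\,\dd\kappa(u)$ is finite, and $C\ge J^{1/m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $g=|\gamma|$ and $H=(x/\alpha)^{1/m}$, so the equation $g=\TT g$ reads
\[
\frac{g(x)}{x^{1/m}}=\int\alpha(x,u)^{1-1/m}\,\dd\kappa(u).
\]
A flow on the line preserves order, so the right side increases with $x$. In particular $g(y)\ge g(1)y^{1/m}$ for $y\ge1$, and $L_*(x)$ is finite. The solution of $\partial_La=ma\,g(a)$ with $a(0)=x$ tends to infinity at $L_*(x)$. As in Lemma \ref{lem existence}, $G=(x/a)^{1/m}$ solves \eqref{eq integral} up to that point. This proves part 1.

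The function $L_*$ is a decreasing bijection of $(0,\infty)$, and $L_*(\alpha(x,u))=L_*(x)+u$. As $x\to\infty$, $\alpha(x,u)$ therefore increases to $\alpha_*(u)=L_*^{-1}(u)$, where $\alpha_*(0)=\infty$. So $C=\int\alpha_*^{1-1/m}\dd\kappa$.

If $C<\infty$, then $g(y)\le Cy^{1/m}$ and $L_*(y)\ge y^{-1/m}/C$. Thus $\alpha_*(u)^{1/m}\ge1/(Cu)$, which gives $C\ge C^{1-m}J$. Conversely, $L_*(y)\le y^{-1/m}/g(1)$ for $y\ge1$. Thus $\alpha_*(u)^{1/m}\le\max\{1,1/(g(1)u)\}$, and $C$ is finite if $J$ is.
\end{proof}

\begin{example}
For the $\phi^3$ model of Example \ref{ex phi3} we have $m=2$ and $J=\frac12\log\frac43$. Therefore
\[
\gamma(x)\sim-C\sqrt x\quad(x\to\infty),\qquad 0.379<C<\infty .
\]
The parametric expansion of \cite{BK2} meets an obstacle at $\gamma=-1$. We see that the solution itself passes through this value analytically. For the Yukawa model $J=\infty$, so $|\gamma|$ grows faster than $\sqrt x$.
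\end{example}

\subsection{The hypotheses}

We give three ways in which Definition \ref{def positive} is sharp. The first concerns the range of $s$.

\begin{proposition}
For $s\in\RR$ define $d_1=1$ and $d_n=(1+sn/2)\sum_{j=1}^{n-1}d_jd_{n-j}$ for $n\ge2$. One of the sequences $(d_{n+1})_{n\ge0}$ and $((-1)^nd_{n+1})_{n\ge0}$ is a Stieltjes moment sequence if and only if $s\notin(-1,0)$.
\end{proposition}

\begin{proof}
For $A(\rho)=1/(1+\rho)$, Lemma \ref{lem formal} gives $\tilde\gamma+\tilde\gamma(1+sx\partial_x)\tilde\gamma=x$. So $\tilde\gamma=\sum(-1)^{n-1}d_nx^n$. Replacing $A$ by $-A$ replaces $x$ by $-x$. Theorem \ref{thm main} thus applies to the first sequence for $s>0$ and to the second for $s\le-1$. The case $s=0$ follows from (S1).

Let $-1<s<0$. Then $d_2=1+s>0$, so the second sequence has a negative term. If the first were a Stieltjes moment sequence, then $d_2>0$ would force all $d_n>0$. This contradicts the recurrence for $n\ge2/|s|$.
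\end{proof}

The second concerns the support of $\kappa$. Suppose that $\kappa$ gives mass to both $u>0$ and $u<0$, as happens for a positive kernel whose Mellin transform has poles on both sides. The equation at $L$ then involves both lower and higher scales, and the only interval on which it is a closed equation is the whole line.

\begin{proposition}
Let $s\le-1$, let $x\ne0$ be real, and let $\kappa$ be a nonzero positive measure on $\RR$. No $C^1$ function $G\colon\RR\to(0,\infty)$ satisfies $\partial_LG(L)=-x\int G(L-u)^{1+s}\dd\kappa(u)$ for all $L$.
\end{proposition}

\begin{proof}
After reflecting $L$ and $u$ if necessary, we may assume $x>0$. Then $G$ decreases and $G^{1+s}$ is nondecreasing. So $\partial_LG(L)\le\partial_LG(0)<0$ for $L\ge0$, and $G$ eventually becomes negative.
\end{proof}

The third concerns the sign of $\kappa$. For propagator type, \eqref{eq coefficients} says that the numbers $(-1)^{n+1}n!\,c_n$, $n\ge1$, form a Stieltjes moment sequence. This condition is forced if the Stieltjes property is to hold near the constant kernel.

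\begin{proposition}
Let $A(\rho)=\sum_{n\ge1}c_n\rho^n$ have real coefficients. Suppose that for every $s\le-1$ there are arbitrarily small $\lambda>0$ such that $-\tilde\gamma$ is a Stieltjes series for the kernel $\rho F(\rho)=-1+\lambda A(\rho)$. Then $((-1)^{n+1}n!\,c_n)_{n\ge1}$ is a Stieltjes moment sequence.
\end{proposition}

\begin{proof}
Put $m=-s$. By Lemma \ref{lem formal}, $\tilde\gamma=-x+\lambda A(D)x$, and coefficientwise $Dx^k=(mk-1)x^{k+1}+O(\lambda)$. For $n\ge1$ the moments of $-\tilde\gamma$ are therefore
\[
\mu_n=\lambda(-1)^{n+1}c_n\prod_{k=1}^n(mk-1)+O(\lambda^2).
\]
The sequence $(\mu_n/(\lambda m^n))_{n\ge1}$ is a Stieltjes moment sequence. Let $\lambda\to0$, then let $m\to\infty$, and apply (S1).
\end{proof}

\section{Conclusion}\label{sec conclusion}

We have connected the tubing expansion of a positive Dyson--Schwinger system with its integral equations at every coupling. In summary:
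\begin{enumerate}
\item The anomalous dimensions are Stieltjes series. This extends the theorem of \cite{BBLS} from one exactly solvable equation to systems, and to propagators with arbitrary positive kernels on the infrared side.
\item The integral equations have exactly one positive solution, and it has no singularities in the cut coupling plane.
\item Borel summation and Pad\'e approximation both recover this solution, the latter with two-sided bounds and an explicit rate.
\item The $\phi^3$ model of Broadhurst and Kreimer can be resummed at every coupling, and its anomalous dimension grows like $\sqrt x$.
\end{enumerate}

Several questions remain open.
\begin{enumerate}
\item Our proof of Hankel positivity is analytic. Do the Hankel determinants count families of tubings or chord diagrams?
\item Is the measure $\mu$ in \eqref{eq spectral} given by a positive analytic density, say for kernels \eqref{eq rational} with $r\ge1$ and $s<-1$? This would continue the solution through the cut from either side at every negative coupling.
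\item For kernels with poles on both sides, and for several insertion places, the natural problem is at complex coupling. Does some half-plane mapping property survive there?
\end{enumerate}

\end{document}
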